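\documentclass{article}
\usepackage[a4paper, total={6in, 9in}]{geometry}
\usepackage{mathtools,amsthm,amssymb,enumitem}
\usepackage[colorlinks=true]{hyperref}
\usepackage{sectsty}
\sectionfont{\centering}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Af}{\mathbb{A}_{\mathrm{fin}}}
\newcommand{\nn}{\mathsf{n}}
\newcommand{\ta}{\mathsf{a}}
\newcommand{\ww}{\mathsf{w}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}

\title{A short proof of the non-archimedean Kuznetsov formulas}
\author{Claude}
\date{Autonomous unpublished manuscript}

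\begin{document}
\maketitle

\begin{abstract}
\noindent Di Scipio recently obtained two Kuznetsov formulas in which a $p$-adic weight is prescribed on one side and its Bessel transform appears on the other. We give a short common proof. Each formula is a finite linear combination of classical Kuznetsov formulas at pairs of cusps, and the $p$-adic weights are computed with an operator of rank one in the Kirillov model.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}
\subsection{Motivation and main results}

The formulas of Petersson, Bruggeman \cite{Br} and Kuznetsov \cite{Ku} compare Fourier coefficients of automorphic forms on $G=\mathrm{PGL}_2$ with Kloosterman sums. In level one they read
\begin{equation}\label{eq:level-one}
\sum_{\pi}h_\infty(\pi_\infty)a_\varphi(m)\overline{a_\varphi(n)}+(\text{continuous term})
=\delta_{m=n}\delta_\infty+\sum_{c\geq1}\frac{S(m,n,c)}{c}H_\infty\Big(\frac{4\pi\sqrt{mn}}{c}\Big).
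\end{equation}
One may prescribe either $h_\infty$ (the \emph{spectral-geometric} direction) or $H_\infty$ (the \emph{geometric-spectral} direction). Hu \cite{Hu} and Hu, Petrow and Young \cite{HPY} constructed versions which restrict the component of $\pi$ at a prime $p$. Di Scipio \cite{DS} then showed that both directions have an analogue at $p$, whose kernel is the Bessel function of $\pi_p$.

The two proofs in \cite{DS} are separate. The first combines newform projectors and the Whittaker--Plancherel theorem with the relative trace formulas of Knightly and Li \cite{KL06,KL13}, and refers to \cite{DS2} for weight two. The second develops adelic Poincar\'e series, and uses the Dixmier--Malliavin theorem, the kernel formula for the Weyl element and a comparison of local and global norms.

We use none of these tools. Our global input is the textbook version of \eqref{eq:level-one} for two cusps of a congruence subgroup, which serves both directions and all weights at once. At $p$ we use the Kirillov model, newvectors and the ordinary Plancherel formula. The main point is that a truncated unipotent integral acts in the Kirillov model as multiplication by a bump function at $1$. It therefore has rank at most one on the vectors of a given level, and all the traces we need can be read off.

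\subsubsection{Test functions and transforms}\label{sec:transforms}

At the real place, let $\mathcal S(G(\R)^\wedge)$ consist of the functions $h_\infty$ with the following properties, for some $\epsilon>0$. On the discrete series, $h_\infty(\mathcal D(\kappa))\ll\kappa^{-2-\epsilon}$. On the principal series, $h_\infty$ is an even function $h_\infty(t)$ of the spectral parameter, holomorphic and $O((1+|t|)^{-2-\epsilon})$ in $|\mathrm{Im}\,t|\leq\frac12+\epsilon$. (The strip in \cite{DS} is $|\mathrm{Im}\,t|\leq13$.) The kernel and the Plancherel measure are
\[
J_\pi(x)=\begin{cases}2\pi i^{-\kappa}J_{\kappa-1}(x),\\[2pt] \pi i\,\dfrac{J_{2it}(x)-J_{-2it}(x)}{\sinh\pi t},\end{cases}
\qquad
d\widehat\mu=\begin{cases}\frac{\kappa-1}{4\pi}&\kappa=2,4,\dots,\\[4pt] \frac1{4\pi}t\tanh(\pi t)\,dt& t\in\R.\end{cases}
\]
For such $h_\infty$, and for $f_\infty\in C_c^\infty(\R_+)$, put
\[
\delta_\infty=\int h_\infty\,d\widehat\mu,\qquad
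H_\infty(x)=\int h_\infty(\pi)J_\pi(x)\,d\widehat\mu(\pi),\qquad
\widehat H_\infty(\pi)=\frac2\pi\int_0^\infty f_\infty(x)J_\pi(x)\frac{dx}x .
\]

At $p$, let $\mathcal S(G(\Q_p)^\wedge)$ be the span of the following functions on the generic unitary dual:
\begin{enumerate}[label=(\alph*),itemsep=0em]
\item a polynomial in $\cos\theta$ on the spherical representations $\pi(|\cdot|^{i\theta/\log p},|\cdot|^{-i\theta/\log p})$, extended by zero;
\item the indicator of a supercuspidal representation $\sigma$;
\item the indicator of $\{\pi(\chi|\cdot|^{it},\chi^{-1}|\cdot|^{-it}):t\in\R\}$, where $\chi$ is unitary and $\chi^2$ is ramified.
\end{enumerate}
According as the conductor exponent $c(\pi)$ is $0$, $1$ or at least $2$, set
\[
\cL_\pi(1)=\frac{1+p^{-1}}{(1-e^{2i\theta}p^{-1})(1-e^{-2i\theta}p^{-1})},\qquad \frac1{1+p^{-1}},\qquad 1-p^{-1}.
\]
Let $j_\pi$ be the Bessel function \eqref{eq:def-j}. For $h_p\in\mathcal S(G(\Q_p)^\wedge)$ and $f_p\in C_c^\infty(\Q_p^\times)$, put
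\begin{gather}
\delta_p=\int\frac{h_p(\pi)}{\cL_\pi(1)}\,d\widehat\mu(\pi),\qquad
H_p(x)=\int\frac{h_p(\pi)}{\cL_\pi(1)}\,j_\pi(x)\,d\widehat\mu(\pi),\label{eq:Hp}\\
\widehat H_p(\pi)=\cL_\pi(1)\frac{\zeta_p(2)}{\zeta_p(1)}\int_{\Q_p^\times}f_p(x)j_\pi(x)\,d^\times x.\label{eq:Hhat}
\end{gather}

\subsubsection{Statement of the results}

We combine the cuspidal and continuous spectra in the notation
\[
\int X(\pi)\,d\pi=\sum_{\pi\text{ cuspidal}}X(\pi)+\frac1{4\pi}\sum_{\chi}\int_{\R}X(\pi_{it}(\chi))\,dt,
\]
where $\chi$ runs over the finite order Hecke characters. The Fourier coefficients $a_\varphi(m)$ are defined in Section \ref{sec:coefficients}. In both theorems $m,n$ are integers with $mn>0$ and $p\nmid mn$.

\begin{theorem}[Spectral-geometric formula; {\cite[Thm 1.1.2]{DS}}]\label{thm:forward}
Let $h_\infty\in\mathcal S(G(\R)^\wedge)$ and $h_p\in\mathcal S(G(\Q_p)^\wedge)$. Then
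\begin{multline*}
\int_{C(\pi)\mid p^\infty}h_\infty(\pi_\infty)h_p(\pi_p)\,a_\varphi(m)\overline{a_\varphi(n)}\,d\pi\\
=\delta_{m=n}\delta_\infty\delta_p+\sum_{\mu\in\Q_+}\frac{H(m,n,\mu)}{\sqrt\mu}H_\infty\Big(4\pi\sqrt{\frac{mn}\mu}\Big)H_p\Big(\frac{mn}\mu\Big).
\end{multline*}
Both sides converge absolutely, and the $\mu$ which contribute form a discrete set. Here
\begin{itemize}[itemsep=0em]
\item $C(\pi)$ is the conductor of $\pi$, and $\varphi$ is its newvector of norm one;
\item $H(m,n,\mu)=S(\overline{p^k}m,n,c)$ if $\mu=c^2p^k$ with $k\in\Z$, $c\in\N$, $p\nmid c$, and it is zero for all other $\mu$.
\end{itemize}
\end{theorem}

A function $f_\ell\in C_c^\infty(G(\Q_\ell))$ is a \emph{newform projector} if it acts on each generic irreducible unitary representation as zero or as the orthogonal projection onto the newvector. A family $\{f_\ell\}_{\ell\ne p}$ is \emph{admissible} if each member is a newform projector or some $\vol(K_0(\ell^r))^{-1}1_{K_0(\ell^r)}$, and almost all members equal $1_{K_\ell}$. In the notation of Section \ref{sec:notation}, its Kloosterman sum is
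\[
H^S(m,n,\mu)=\prod_{\ell\neq p}\iint_{\Q_\ell^2}f_\ell\big(\nn(s)\ww(\mu^{-1})\nn(t)\big)\psi(-ms-nt)\,ds\,dt .
\]

\begin{theorem}[Geometric-spectral formula; {\cite[Thm 1.1.7]{DS}}]\label{thm:backward}
Let $\{f_\ell\}_{\ell\ne p}$ be admissible, $f_\infty\in C_c^\infty(\R_+)$ and $f_p\in C_c^\infty(\Q_p^\times)$. Then
\[
\sum_{\mu\in\Q_+}\frac{H^S(m,n,\mu)}{\sqrt\mu\,|\mu|_p}f_\infty\Big(4\pi\sqrt{\frac{mn}\mu}\Big)f_p\Big(\frac{mn}\mu\Big)
=\int\widehat H_\infty(\pi_\infty)\widehat H_p(\pi_p)\sum_{\varphi\in\mathcal B(\pi)^*}a_\varphi(m)\overline{a_\varphi(n)}\,d\pi .
\]
Here $\mathcal B(\pi)^*$ is an orthonormal basis of the vectors which have minimal weight at $\infty$, are new at $p$, and lie in the image of $\pi_\ell(f_\ell)$ for all $\ell\neq p$.
\end{theorem}

\begin{remark}[Normalisations]
Theorem \ref{thm:forward} corrects the printed statement in three small ways.
\begin{enumerate}[itemsep=0em]
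\item The definition of $H_p$ in \cite{DS} has an extra factor $\zeta_p(1)^{-1}$, which comes from measuring the newvector with $d^\times y$ in place of $dy/|y|$. It must be omitted. Indeed, for the indicator of the spherical representations the theorem has to reduce to \eqref{eq:level-one}, with $H_p(1)=1$. In this case $j_\pi(1)=1-p^{-1}\sin3\theta/\sin\theta$ and $d\widehat\mu/\cL_\pi(1)=\frac2\pi\sin^2\theta\,d\theta$ on $[0,\pi]$, so \eqref{eq:Hp} gives exactly $1$.
\item In $\delta_p$, the spherical part of $h_p$ is replaced in \cite{DS} by a constant $h_p^*$, its Sato--Tate mean. Provided the Sato--Tate measure is given mass one, this is our $\delta_p$, by the formula for $d\widehat\mu/\cL_\pi(1)$ just stated.
\item In the continuous term $h_p$ is evaluated at $\pi_{it}(\chi)_p$ and not at $\pi_0(\chi)_p$. This matters only for non-constant polynomials in (a).
\end{enumerate}
\end{remark}

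\begin{remark}[Related ideas in the literature]
Proposition \ref{prop:adelic} is a version of the ``unrefined'' formula of \cite{HPY}, which is proved there by the relative trace formula. That paper also notes that the archimedean transform can be inverted. The stability in Lemma \ref{lem:stable} goes back to Soudry \cite{So} and Baruch \cite{Ba}, and our bump functions are the Howe vectors familiar from that theory. Deducing a Whittaker expansion from the Plancherel formula of the group is an idea found in \cite[\S6.3]{SV}; see also \cite[\S2]{BJN}. Special cases of Proposition \ref{prop:local} appear in \cite[\S4]{HPY} and \cite[\S3.1]{DS}.

Our test functions in cases (a) and (b) are those of \cite{DS}. In case (c) we use the local form of the twist to primitive nebentypus employed by Petrow and Young \cite{PY}. Test functions on the open Bruhat cell are used in \cite{CPS} and \cite{DS}, and \eqref{eq:cell} is a special case of the main theorem of \cite{Ba}. None of these results is assumed below.
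\end{remark}

\subsection{Notation and conventions}\label{sec:notation}

Put $\nn(t)=\begin{psmallmatrix}1&t\\&1\end{psmallmatrix}$, $\ta(y)=\begin{psmallmatrix}y&\\&1\end{psmallmatrix}$ and $\ww(x)=\begin{psmallmatrix}&-x\\1&\end{psmallmatrix}$, so that $\ww(x)^2=1$ in $G$. On the open Bruhat cell we use the coordinates
\begin{equation}\label{eq:coords}
[s,x,t]:=\nn(s)\ww(x)\nn(t)=\begin{pmatrix}s&st-x\\1&t\end{pmatrix},\qquad
\ta(y)[s,x,t]\ta(z)^{-1}=[ys,yzx,zt].
\end{equation}
If $x$ is fixed and $[s,x,t]$ stays in a compact set, then $s$ and $t$ are bounded. A superscript $+$ means positive determinant.

The groups $K_\ell=G(\Z_\ell)$ and $K=\prod_\ell K_\ell$ have volume one, as do $\Z_\ell$ for $dx$ and $\Z_\ell^\times$ for $d^\times x$. The quotient $[G]=G(\Q)\backslash G(\mathbb A)$ has volume $\pi/3$, the hyperbolic area of the modular surface. We write $e(x)=e^{2\pi ix}$ and $\zeta_p(s)=(1-p^{-s})^{-1}$. Finally, $\psi$ is the character of $\Af/\widehat\Z$ which equals $e(x)$ on $\Q$, or its restriction to some $\Q_\ell$.

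\subsection{Structure of the paper}
\begin{itemize}[itemsep=0em]
\item Section 2 states the results we quote, and rewrites the classical formulas with an arbitrary test function $\Phi$ on $G(\Q_p)$.
\item Section 3 chooses $\Phi$ to prove Theorem \ref{thm:forward}.
\item Section 4 chooses $\Phi$ to prove Theorem \ref{thm:backward}.
\end{itemize}

\subsection*{Statement on AI usage}
This paper was written by an AI system.

\section{Background theory}
\subsection{Representation theory}
\subsubsection{Local theory}

We quote the following standard facts \cite{JL,Ca,Sc}. A generic irreducible unitary representation $\pi$ of $G(\Q_p)$ has a Kirillov model. This is a space of functions $W$ on $\Q_p^\times$, containing $C_c^\infty(\Q_p^\times)$, with action and invariant inner product
\[
(\pi(\nn(t)\ta(z))W)(y)=\psi(ty)W(yz),\qquad \langle W,W'\rangle=\int W(y)\overline{W'(y)}\,\frac{dy}{|y|}.
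\]
A linear form which transforms under $\nn(t)$ by $\psi(ty)$, with $y\ne0$, is a multiple of evaluation at $y$. The newvector $W_\pi$ is $\Z_p^\times$-invariant and supported in $\Z_p$. Its value at $p^k$ is $p^{-k/2}\sin((k+1)\theta)/\sin\theta$, $(\pm p)^{-k}$ or $\delta_{k=0}$, according as $c(\pi)$ is $0$, $1$ or at least $2$. Summing geometric series gives
\begin{equation}\label{eq:new}
W_\pi|_{\Z_p^\times}=1,\qquad \|W_\pi\|^2=\cL_\pi(1).
\end{equation}
The Plancherel measure $\widehat\mu$ is carried by the tempered representations, which are generic. For $\Phi\in C_c^\infty(G(\Q_p))$ it satisfies, with absolute convergence \cite{Wa},
\begin{equation}\label{eq:plancherel}
\Phi(g)=\int\tr\big(\pi(g)^{-1}\pi(\Phi)\big)\,d\widehat\mu(\pi).
\end{equation}

\subsubsection{Bessel functions}

For $L\geq1$ put
\[
T_L=\int_{|t|\leq p^L}\psi(-t)\pi(\nn(t))\,dt,\qquad \xi_L=p^L1_{1+p^L\Z_p}.
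\]
The Bessel function is defined by
\begin{equation}\label{eq:def-j}
\lim_{L\to\infty}(\pi(\ww(x))T_LW)(1)=j_\pi(x)W(1)\qquad\text{for all }W.
\end{equation}
By orthogonality of characters, $T_L$ is multiplication by $\xi_L$. Let $K_p(r)\subset K_p$ be the principal congruence subgroup of level $p^r$, with $r\geq1$. A vector $W$ fixed by $K_p(r)$ is constant on $1+p^r\Z_p$, so
\begin{equation}\label{eq:rank-one}
T_LW=W(1)\,\xi_L,\qquad \langle W,\xi_L\rangle=W(1)\qquad(L\geq r).
\end{equation}

\begin{lemma}\label{lem:stable}
If $W$ is fixed by $K_p(r)$ and $p^L\geq\max(p^r,|x|)$, then $(\pi(\ww(x))T_LW)(1)=j_\pi(x)W(1)$.
\end{lemma}

\begin{proof}
We have $\ww(x)\nn(t)=\nn(-x/t)\ta(x/t^2)\begin{psmallmatrix}1&\\1/t&1\end{psmallmatrix}$. For $|t|>p^L$ this gives $(\pi(\ww(x)\nn(t))W)(1)=W(x/t^2)$. The shift $t\mapsto t+p^{-1}$ multiplies $t$ by an element of $1+p^r\Z_p$. It therefore preserves $|t|$ and $W(x/t^2)$, while it multiplies $\psi(-t)$ by $\psi(-p^{-1})\neq1$. So each shell $|t|=p^k$ with $k>L$ contributes zero to \eqref{eq:def-j}.
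\end{proof}

To a bi-$K_p(r)$-invariant $\Phi\in C_c^\infty(G(\Q_p))$ we attach
\begin{gather*}
D(\Phi)=\int\Phi(\nn(t))\psi(t)\,dt,\qquad O(\Phi,x)=\iint\Phi([s,x,t])\psi(s+t)\,ds\,dt,\\
B_\pi(\Phi)=\sum_W(\pi(\Phi)W)(1)\overline{W(1)},
\end{gather*}
where $W$ runs over an orthonormal basis of $\pi^{K_p(r)}$. By \eqref{eq:rank-one}, $\sum_W\overline{W(1)}W$ is the orthogonal projection of $\xi_L$ to $\pi^{K_p(r)}$ when $L\ge r$. Hence
\begin{equation}\label{eq:B}
B_\pi(\Phi)=(\pi(\Phi)\xi_L)(1)\qquad(L\geq r).
\end{equation}

\subsubsection{Fourier coefficients}\label{sec:coefficients}

We regard classical forms as functions $u$ on $G(\R)^+$, and write $u|\sigma$ for $g\mapsto u(\sigma g)$. For $m,y>0$, the coefficient of $e(mx)$ in $u(\nn(x)\ta(y))$ is written $a_u(m)m^{-1/2}W_\infty(my)$, where
\[
W_\infty(y)=2\Big(\frac{y\cosh\pi t}{\pi}\Big)^{1/2}K_{it}(2\pi y)\qquad\text{or}\qquad W_\infty(y)=\frac{(4\pi y)^{\kappa/2}}{\Gamma(\kappa)^{1/2}}e^{-2\pi y}
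\]
for forms of spectral parameter $t$ and holomorphic forms of weight $\kappa$ respectively. Thus
\begin{equation}\label{eq:rescale}
a_{u|\ta(q)}(qm)=\sqrt q\,a_u(m)\qquad(q>0).
\end{equation}

Let $\pi$ be cuspidal, with the norm of $L^2([G])$, or let $\pi=\pi_{it}(\chi)$ be unitarily induced from $\chi|\cdot|^{it}$, with the norm of $L^2(K)$ in weight $0$. Let $V_\pi\simeq\bigotimes_\ell\pi_\ell$ be the $G(\Af)$-module of smooth vectors of minimal weight ($\kappa$ or $0$). For $\varphi\in V_\pi$, let $u_\varphi$ be the restriction to $G(\R)^+$ of $\varphi$, or of its Eisenstein series. For $m>0$ put
\[
a_\varphi(m)=a_{u_\varphi}(m),\qquad a_\varphi(-m)=a_{\pi(\ta(-1))\varphi}(m).
\]
This agrees with the normalisation in \cite[\S2.3]{DS}. For $\tau\in G(\Q)^+\subset G(\Af)$, automorphy gives $u_{\pi(\tau)\varphi}=u_\varphi|\tau^{-1}$. Since $\Q$ is dense in $\Af$, it follows that
\begin{equation}\label{eq:whittaker}
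a_{\pi(\nn(t))\varphi}(m)=\psi(-mt)a_\varphi(m)\qquad(t\in\Af).
\end{equation}

\subsection{The classical formulas}

By an \emph{archimedean triple} $(h,\delta,H)$ we mean either $(h_\infty,\delta_\infty,H_\infty)$ or $(\widehat H_\infty,0,f_\infty)$, as in Section \ref{sec:transforms}. Let $\Gamma\subset\mathrm{PSL}_2(\Z)$ be the congruence subgroup of matrices which are scalar modulo $M$. All its cusps have width $M$. Let $\sigma_1,\sigma_2\in G(\R)^+$ be scaling matrices for two cusps, so that the stabiliser of $\infty$ in $\sigma_i^{-1}\Gamma\sigma_i$ is $\nn(\Z)$. Their Kloosterman sums are
\[
S_{12}(m,n,c)=\sum_{\substack{s,t\bmod1\\ [s,c^{-2},t]\in\sigma_1^{-1}\Gamma\sigma_2}}e(-ms-nt).
\]

\begin{theorem}[Petersson, Bruggeman, Kuznetsov]\label{thm:classical}
For $m,n\in\N$ and any archimedean triple,
\begin{multline*}
\sum_uh(u)\,a_{u|\sigma_1}(m)\overline{a_{u|\sigma_2}(n)}+(\text{continuous term})\\
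=\delta_{m=n}\,\delta\sum_{\substack{s\bmod 1\\ \nn(s)\in\sigma_1^{-1}\Gamma\sigma_2}}e(-ms)+\sum_{c>0}\frac{S_{12}(m,n,c)}cH\Big(\frac{4\pi\sqrt{mn}}c\Big),
\end{multline*}
with absolute convergence. Here $u$ runs over bases of Maass cusp forms and of holomorphic cusp forms of even weight on $\Gamma$, orthonormal for $dx\,dy/y^2$. The continuous term is $\frac1{4\pi}\sum_{\mathfrak c}\int_\R dt$ of the same summand with $u=E_{\mathfrak c}(\cdot,\frac12+it)$, where $\mathfrak c$ runs over the cusps.
\end{theorem}

See \cite[Ch.~9]{Iw}, and also \cite[Ch.~5]{Ra} for weight two. The Petersson formula is usually stated one weight at a time, so we recall why it can be summed against $h_\infty$. The moduli $c$ are integers. Write $c=c_0c_1$ with $(c_0,M)=1$ and $c_1\mid M^\infty$. By the Chinese remainder theorem, $S_{12}$ is an ordinary Kloosterman sum modulo $c_0$ times a sum of $O(c_1)$ terms of modulus one. Weil's bound then gives $\sum_c|S_{12}|c^{-7/4}<\infty$. As $|J_{\kappa-1}(x)|\leq x$, weight $\kappa$ contributes $O(\kappa|h_\infty(\mathcal D(\kappa))|)=O(\kappa^{-1-\epsilon})$ to the right side, even with absolute values inside. The same bound follows on the left from the case $\sigma_1=\sigma_2$, $m=n$ and Cauchy--Schwarz.

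\subsection{Local-global relations}

We first put Theorem \ref{thm:classical} in adelic notation. For $F\in C_c^\infty(G(\Af))$ and integers $m,n$ with $mn>0$, set
\[
D_F=\sqrt{\frac nm}\int_{\Af}F(\nn(s)\ta(n/m))\psi(-ms)\,ds,\qquad
S_F(\mu)=\iint_{\Af^2}F([s,\mu^{-1},t])\psi(-ms-nt)\,ds\,dt.
\]

\begin{proposition}\label{prop:adelic}
For any archimedean triple we have, with absolute convergence,
\begin{equation}\label{eq:adelic}
\int h(\pi_\infty)\sum_\varphi a_{\pi(F)\varphi}(m)\overline{a_\varphi(n)}\,d\pi
=\delta D_F+\sum_{\mu\in\Q_+}\frac{S_F(\mu)}{\sqrt\mu}H\Big(4\pi\sqrt{\frac{mn}\mu}\Big).
\end{equation}
Here $\varphi$ runs over an orthonormal basis of $V_\pi^U$, for any compact open subgroup $U$ under which $F$ is right invariant. The $\mu$ with $S_F(\mu)\neq0$ have bounded denominator.
\end{proposition}

\begin{proof}
Conjugating $F$ by $\ta(-1)$ and changing the signs of $m,n$ alters neither side, so assume $m,n>0$. Let $U$ be the kernel of $K\to G(\Z/M\Z)$, so that $G(\Q)^+\cap U=\Gamma$. Taking $M$ sufficiently divisible, we may assume by linearity that $F=1_{gU}$ with $gUg^{-1}\subset K$. Then $\pi(F)=v\,\pi(g)$ on $V_\pi^U$, where $v=\vol(U)$.

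\emph{Choice of basis.} The space $[G]/U$ has finitely many components. The identity component is $\Gamma\backslash G(\R)^+$, and it carries $v$ times the hyperbolic measure. For a fixed weight or spectral parameter, the cuspidal $V_\pi^U$ together make up the space of all cusp forms of that type on $[G]/U$. For fixed $t$, the spaces $V^U_{\pi_{it}(\chi)}$ together make up $L^2(\nn(\widehat\Z)\backslash K/U)$. These double cosets are the cusps of all the components, and each has measure $Mv$.

The left side of \eqref{eq:adelic} does not depend on the orthonormal bases chosen in these spaces. We take cusp forms supported on single components, and normalised indicators of single cusps. Only those which belong to the identity component have $u_\varphi\neq0$. For these, $u=\sqrt v\,u_\varphi$ runs over an orthonormal basis of cusp forms on $\Gamma$, or over the series $M^{it}E_{\mathfrak c}(\cdot,\frac12+it)$.

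\emph{The case $g\notin G(\Q)^+U$.} Here $g$ lies in another component, so $u_{\pi(g)\varphi}=0$ for these $\varphi$ and the left side vanishes. The integrands defining $D_F$ and $S_F$ are locally constant and vanish at rational points, so the right side vanishes too.

\emph{The case $g=\tau\in G(\Q)^+$.} Define $q\in\N$ by $\tau U\tau^{-1}\cap\nn(\Af)=\nn(q\widehat\Z)$. Then $\sigma_1=\tau^{-1}\ta(q)$ and $\sigma_2=\ta(M)$ are scaling matrices, and $\sigma_1^{-1}\Gamma\sigma_2=\ta(q)^{-1}\tau\Gamma\ta(M)$. We claim that \eqref{eq:adelic} is $(qM)^{-1/2}$ times Theorem \ref{thm:classical} at the frequencies $qm$ and $Mn$.

For the left side this follows from $u_{\pi(\tau)\varphi}=u_\varphi|\tau^{-1}$ and \eqref{eq:rescale}. The integrand of $S_F$ is constant on cosets of $q\widehat\Z\times M\widehat\Z$, and these have rational representatives. By \eqref{eq:coords},
\[
S_F(\mu)=\frac1{qM}\sum_{\substack{s\in\Q/q\Z,\ t\in\Q/M\Z\\ [s,\mu^{-1},t]\in\tau\Gamma}}e(-ms-nt)=\frac{S_{12}(qm,Mn,c)}{qM},\qquad c=\sqrt{qM\mu}.
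\]
This matches the Kloosterman terms and bounds the denominator of $\mu$. In the same way, $D_F$ is $q^{-1}\sqrt{n/m}$ times the sum of $e(-ms)$ over those $s\in\Q/q\Z$ with $\nn(s)\ta(n/m)\in\tau\Gamma$. Such an element conjugates $\nn(M\widehat\Z)$ to $\nn(q\widehat\Z)$, so the sum is empty unless $qm=Mn$. If $qm=Mn$, the factor equals $(qM)^{-1/2}$ and the condition reads $\nn(s/q)\in\sigma_1^{-1}\Gamma\sigma_2$. This matches the diagonal terms.
\end{proof}

\begin{corollary}\label{cor:master}
Suppose that $p\nmid mn$. Let $\{f_\ell\}_{\ell\neq p}$ be admissible and $\Phi\in C_c^\infty(G(\Q_p))$. Put $F=F_p\otimes\bigotimes_{\ell\ne p}f_\ell$, where $F_p(g)=\Phi(\ta(-m)g\,\ta(-n)^{-1})$. Then
\begin{multline}\label{eq:master}
\int h(\pi_\infty)\,\cL_{\pi_p}(1)B_{\pi_p}(\Phi)\sum_{\varphi\in\mathcal B(\pi)^*}a_\varphi(m)\overline{a_\varphi(n)}\,d\pi\\
=\delta D_F+\sum_{\mu\in\Q_+}\frac{H^S(m,n,\mu)}{\sqrt\mu}H\Big(4\pi\sqrt{\frac{mn}\mu}\Big)O\Big(\Phi,\frac{mn}\mu\Big).
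\end{multline}
\end{corollary}

\begin{proof}
As $m$ and $n$ are units at $p$, \eqref{eq:coords} gives $S_F(\mu)=H^S(m,n,\mu)O(\Phi,mn/\mu)$. Write $V_\pi=\pi_p\otimes V'$, with $\pi_p$ in its Kirillov model. By \eqref{eq:whittaker}, uniqueness of Whittaker functionals and \eqref{eq:new},
\[
a_{W\otimes\varphi'}(m)=W(-m)\,a_{W_{\pi_p}\otimes\varphi'}(m),
\]
and likewise for $n$. The function $\bigotimes_{\ell\neq p}f_\ell$ acts on $V'$ as an orthogonal projection. If $\varphi'$ runs over an orthonormal basis of its image, the inner sum in \eqref{eq:adelic} is therefore
\[
\sum_W(\pi_p(F_p)W)(-m)\overline{W(-n)}\ \cdot\ \sum_{\varphi'}a_{W_{\pi_p}\otimes\varphi'}(m)\overline{a_{W_{\pi_p}\otimes\varphi'}(n)}.
\]
Since $\pi_p(F_p)=\pi_p(\ta(-m))^{-1}\pi_p(\Phi)\pi_p(\ta(-n))$, the first factor is $B_{\pi_p}(\Phi)$, computed in the basis $\pi_p(\ta(-n))W$. The second is $\|W_{\pi_p}\|^2=\cL_{\pi_p}(1)$ times the sum over $\mathcal B(\pi)^*$.
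\end{proof}

\section{Spectral-geometric direction}

We first express $D(\Phi)$ and $O(\Phi,x)$ in terms of $B_\pi(\Phi)$, for every $\Phi$. It then remains to find one $\Phi$ with $\cL_\pi(1)B_\pi(\Phi)=h_p(\pi)$. This condition concerns only a scalar, so $\pi(\Phi)$ need not project onto the newvector.

\subsection{Non-archimedean spectral decomposition}

\begin{proposition}\label{prop:local}
For all $\Phi\in C_c^\infty(G(\Q_p))$ and $x\in\Q_p^\times$,
\[
D(\Phi)=\int B_\pi(\Phi)\,d\widehat\mu(\pi),\qquad O(\Phi,x)=\int B_\pi(\Phi)j_\pi(x)\,d\widehat\mu(\pi).
\]
\end{proposition}

\begin{proof}
Let $\Phi$ be bi-$K_p(r)$-invariant. Choose $L\geq r$ so large that $|x|\leq p^L$, and that the integrands of $D(\Phi)$ and $O(\Phi,x)$ are supported in $|s|,|t|\leq p^L$. Integrating \eqref{eq:plancherel} at $g=\nn(t)$ against $\psi(t)$ over $|t|\leq p^L$, which is a finite sum, gives
\[
D(\Phi)=\int\tr\big(T_L\pi(\Phi)\big)\,d\widehat\mu(\pi).
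\]
The image of $\pi(\Phi)$ is fixed by $K_p(r)$. So by \eqref{eq:rank-one} the operator $T_L\pi(\Phi)$ is $W\mapsto(\pi(\Phi)W)(1)\,\xi_L$. Its trace is $(\pi(\Phi)\xi_L)(1)$, which is $B_\pi(\Phi)$ by \eqref{eq:B}. This proves the first identity.

For the second, apply the first to
\[
\Phi'(g)=\int_{|s|\leq p^L}\Phi(\nn(s)\ww(x)g)\psi(s)\,ds .
\]
Here $D(\Phi')=O(\Phi,x)$ and $\pi(\Phi')=\pi(\ww(x))T_L\pi(\Phi)$. Lemma \ref{lem:stable} gives $(\pi(\Phi')W)(1)=j_\pi(x)(\pi(\Phi)W)(1)$ for all $W$. Hence $B_\pi(\Phi')=j_\pi(x)B_\pi(\Phi)$.
\end{proof}

\subsection{The test functions}

\begin{lemma}\label{lem:test}
For each $h_p\in\mathcal S(G(\Q_p)^\wedge)$ there is $\Phi\in C_c^\infty(G(\Q_p))$ such that $\cL_\pi(1)B_\pi(\Phi)=h_p(\pi)$ for all generic irreducible unitary $\pi$.
\end{lemma}

\begin{proof}
If $\pi(\Phi)$ is $\lambda$ times the orthogonal projection onto a vector $W$, then $B_\pi(\Phi)=\lambda|W(1)|^2/\|W\|^2$. For $W=W_\pi$ this is $\lambda/\cL_\pi(1)$. We treat the three kinds of generator in turn.

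(a) The Hecke operator $1_{K_p\ta(p)K_p}$ acts on the spherical vector by $2\sqrt p\cos\theta$. Take the appropriate polynomial in it, in the convolution algebra with unit $1_{K_p}$.

(b) The function $\overline{\langle\sigma(g)W_\sigma,W_\sigma\rangle}$ has compact support. By Schur orthogonality, a multiple of it acts on $\sigma$ as the projection onto $W_\sigma$, and as zero on every other $\pi$.

(c) Let $r=c(\chi^2)\geq1$. For $k\in K_0(p^r)$ with lower right entry $d$, put $\rho(k)=\chi(d^{-2}\det k)$. This is a character of $K_0(p^r)$. Take
\[
\Phi=\zeta_p(1)\vol(K_0(p^r))^{-1}\,\overline\rho\,1_{K_0(p^r)},
\]
so that $\pi(\Phi)$ is $\zeta_p(1)$ times the projection onto the $\rho$-eigenspace. The twist $\pi'=\pi\otimes\chi^{-1}$ is a representation of $\mathrm{GL}_2(\Q_p)$ with central character $\chi^{-2}$. In $\pi'$, our eigenspace consists of the vectors on which $k$ acts by $\chi^{-2}(d)$. By \cite{Ca} its dimension is $\max(0,r+1-c(\pi'))$.

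If $\pi'$ is supercuspidal, its conductor exponent is at least twice that of its central character \cite[Prop.~3.4]{Tu}, so $c(\pi')\geq2r$. If $\pi'=\nu\mathrm{St}$, then $c(\pi')=2c(\nu)\geq2r$. If $\pi'=\pi(\nu_1,\nu_2)$, then $c(\pi')=c(\nu_1)+c(\nu_2)\geq r$, with equality exactly when one $\nu_i$ is unramified. So the eigenspace is zero unless $\pi=\pi(\chi\nu,\chi^{-1}\nu^{-1})$ with $\nu$ unramified. Since $\pi$ is unitary and $\chi^2$ is ramified, $\nu$ is then unitary, and these are the representations in (c).

For such $\pi$ the eigenspace is spanned by the newvector of $\pi'$, which is $\nu(y)|y|^{1/2}1_{\Z_p}(y)$ \cite{Sc}. In the model of $\pi$ it is $W(y)=\chi\nu(y)|y|^{1/2}1_{\Z_p}(y)$, and $W(1)=\|W\|=1$. As $c(\pi)=2c(\chi)\geq2$, we get $B_\pi(\Phi)=\zeta_p(1)=\cL_\pi(1)^{-1}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:forward}}

Apply Corollary \ref{cor:master} with the triple $(h_\infty,\delta_\infty,H_\infty)$, with $f_\ell=1_{K_\ell}$ for $\ell\ne p$, and with $\Phi$ from Lemma \ref{lem:test}. The left side of \eqref{eq:master} is that of the theorem. Proposition \ref{prop:local} gives $D(\Phi)=\delta_p$ and $O(\Phi,x)=H_p(x)$.

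The element $\nn(s)\ta(n/m)$ lies in $K_\ell$ exactly when $s\in\Z_\ell$ and $n/m\in\Z_\ell^\times$. Since $n/m$ is positive and is a unit at $p$, we obtain $D_F=\delta_{m=n}D(\Phi)=\delta_{m=n}\delta_p$.

By \eqref{eq:coords}, $[s,\mu^{-1},t]$ can lie in $\prod_{\ell\neq p}K_\ell$ only if $\mu=c^2p^k$ with $c\in\N$ prime to $p$. It then does so exactly when $a=cs$ and $d=ct$ are integral and $ad\equiv p^{-k}\pmod c$. Each class of $(a,d)$ modulo $c$ has measure one for $ds\,dt$. Therefore
\[
H^S(m,n,\mu)=\sum_{\substack{a,d\bmod c\\ ad\equiv p^{-k}}}e\Big(-\frac{ma+nd}c\Big)=S(\overline{p^k}m,n,c).
\]
Absolute convergence and discreteness are part of Proposition \ref{prop:adelic}. \qed

\section{Geometric-spectral direction}

Now it is $O(\Phi,x)$ that is prescribed, and we can write $\Phi$ down directly.

\subsection{Proof of Theorem \ref{thm:backward}}

Let $\Phi\in C_c^\infty(G(\Q_p))$ vanish off the open Bruhat cell, and put
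\[
\Phi([s,x,t])=1_{\Z_p}(s)\,|x|f_p(x)\,1_{\Z_p}(t).
\]
Then $O(\Phi,x)=|x|f_p(x)$, so $O(\Phi,mn/\mu)=|\mu|_p^{-1}f_p(mn/\mu)$.

The measure $|x|^{-1}ds\,d^\times x\,dt$ is invariant under the Borel subgroup on the left and under $\nn(\Q_p)$ on the right. It is therefore proportional to $dg$ on the cell. It gives mass one to $K_p\setminus K_0(p)=\{[s,x,t]:s,t\in\Z_p,\ x\in\Z_p^\times\}$, whose Haar measure is $p/(p+1)=\zeta_p(2)/\zeta_p(1)$.

Both $\xi_L$ and evaluation at $1$ are invariant under $\nn(\Z_p)$. Moreover, for a given $\pi$ and large $L$ we have $\xi_L=T_LW_\pi$ by \eqref{eq:rank-one}, so Lemma \ref{lem:stable} gives $(\pi(\ww(x))\xi_L)(1)=j_\pi(x)$ on the support of $f_p$. Hence, by \eqref{eq:B},
\begin{equation}\label{eq:cell}
B_\pi(\Phi)=\frac{\zeta_p(2)}{\zeta_p(1)}\int f_p(x)\,(\pi(\ww(x))\xi_L)(1)\,d^\times x=\frac{\zeta_p(2)}{\zeta_p(1)}\int f_p(x)j_\pi(x)\,d^\times x .
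\end{equation}
By \eqref{eq:Hhat} this says that $\cL_\pi(1)B_\pi(\Phi)=\widehat H_p(\pi)$. The theorem is now Corollary \ref{cor:master} for the triple $(\widehat H_\infty,0,f_\infty)$. \qed

\begin{thebibliography}{HPY24}

\bibitem[Bar97]{Ba} E. M. Baruch, \emph{On Bessel distributions for $GL_2$ over a $p$-adic field}, J. Number Theory 67 (1997).

\bibitem[BJN24]{BJN} V. Blomer, S. Jana and P. D. Nelson, \emph{Local integral transforms and global spectral decomposition}, arXiv:2404.10692.

\bibitem[Bru78]{Br} R. W. Bruggeman, \emph{Fourier coefficients of cusp forms}, Invent. Math. 45 (1978).

\bibitem[Cas73]{Ca} W. Casselman, \emph{On some results of Atkin and Lehner}, Math. Ann. 201 (1973).

\bibitem[CP90]{CPS} J. W. Cogdell and I. Piatetski-Shapiro, \emph{The Arithmetic and Spectral Analysis of Poincar\'e Series}, Academic Press, 1990.

\bibitem[DS26a]{DS} M. Di Scipio, \emph{Non-archimedean generalisations of the Kuznetsov formulas}, arXiv:2611.34689.

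\bibitem[DS26b]{DS2} M. Di Scipio, \emph{The weight two and opposite sign cases for the Fourier relative trace formulas}, arXiv:2603.13062.

\bibitem[Hu20]{Hu} Y. Hu, \emph{The Petersson/Kuznetsov trace formula with prescribed local ramifications}, arXiv:2005.09949.

\bibitem[HPY24]{HPY} Y. Hu, I. Petrow and M. P. Young, \emph{A generalized $\mathrm{PGL}(2)$ Petersson/Bruggeman-Kuznetsov formula for analytic applications}, arXiv:2411.05672.

\bibitem[Iwa02]{Iw} H. Iwaniec, \emph{Spectral Methods of Automorphic Forms}, 2nd ed., Grad. Stud. Math. 53, AMS, 2002.

\bibitem[JL70]{JL} H. Jacquet and R. P. Langlands, \emph{Automorphic Forms on $GL(2)$}, Lecture Notes in Math. 114, Springer, 1970.

\bibitem[KL06]{KL06} A. Knightly and C. Li, \emph{A relative trace formula proof of the Petersson trace formula}, Acta Arith. 122 (2006).

\bibitem[KL13]{KL13} A. Knightly and C. Li, \emph{Kuznetsov's trace formula and the Hecke eigenvalues of Maass forms}, Mem. Amer. Math. Soc. 224 (2013).

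\bibitem[Kuz80]{Ku} N. V. Kuznetsov, \emph{The Petersson conjecture for cusp forms of weight zero and the Linnik conjecture. Sums of Kloosterman sums}, Mat. Sb. 111 (1980).

\bibitem[PY20]{PY} I. Petrow and M. P. Young, \emph{The Weyl bound for Dirichlet $L$-functions of cube-free conductor}, Ann. of Math. 192 (2020).

\bibitem[Ran77]{Ra} R. A. Rankin, \emph{Modular Forms and Functions}, Cambridge University Press, 1977.

\bibitem[SV17]{SV} Y. Sakellaridis and A. Venkatesh, \emph{Periods and harmonic analysis on spherical varieties}, Ast\'erisque 396 (2017).

\bibitem[Sch02]{Sc} R. Schmidt, \emph{Some remarks on local newforms for $GL(2)$}, J. Ramanujan Math. Soc. 17 (2002).

\bibitem[Sou84]{So} D. Soudry, \emph{The $L$ and $\gamma$ factors for generic representations of $GSp(4,k)\times GL(2,k)$ over a local non-archimedean field $k$}, Duke Math. J. 51 (1984).

\bibitem[Tun78]{Tu} J. B. Tunnell, \emph{On the local Langlands conjecture for $GL(2)$}, Invent. Math. 46 (1978).

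\bibitem[Wal03]{Wa} J.-L. Waldspurger, \emph{La formule de Plancherel pour les groupes $p$-adiques (d'apr\`es Harish-Chandra)}, J. Inst. Math. Jussieu 2 (2003).

\end{thebibliography}
\end{document}
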